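\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title[Real polynomial Bohnenblust--Hille constants]
{The Growth of the Real Polynomial Bohnenblust--Hille Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

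\begin{document}

\begin{abstract}
Let $D_m^{\RR}$ be the best dimension-free constant in the
Bohnenblust--Hille inequality for real $m$-homogeneous polynomials. Its
exponential growth rate is known to be $2$, and the recent polynomial bound
for the complex constants gives $D_m^{\RR}\le2^mm^{O(1)}$. We show that the
true size is smaller by a superpolynomial factor, and we determine its order:
\[
 D_m^{\RR}=2^m\exp\bigl(-\Theta(m^{1/3})\bigr).
\]
In $n$ variables the best constant is
$2^m\exp(-\Theta(m/n^2+m^{1/3}))$, uniformly in $n$. The coefficients of any
nearly extremal polynomial are concentrated on monomials with about $m^{1/3}$
distinct variables. The upper bound comes from a weighted Jensen inequality
along ellipses. The lower bound is a construction in which bounded real
polynomials locate the arguments of their complexified variables.
\end{abstract}

\maketitle
\tableofcontents

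\section{Introduction}

In 1931 Bohnenblust and Hille \cite{BH} solved Bohr's problem on the absolute
convergence of Dirichlet series. Their tool was an estimate for the
coefficients of a homogeneous polynomial that does not depend on the number
of variables: in degree $m$, the $\ell_{2m/(m+1)}$-norm of the coefficients
is at most a constant times the supremum norm. Later applications depend on
how this constant grows with $m$. For complex polynomials the best constant
$D_m^{\CC}$ was shown to be at most exponential by Defant, Frerick,
Ortega-Cerd\`a, Ouna\"ies and Seip \cite{DFOOS}, subexponential by Bayart,
Pellegrino and Seoane-Sep\'ulveda \cite{BPS}, and at most polynomial by
Pellegrino and Teixeira \cite{PT}.

For real polynomials, with the supremum taken over the cube, the best
constant $D_m^{\RR}$ does grow exponentially. Campos, Jim\'enez-Rodr\'iguez,
Mu\~noz-Fern\'andez, Pellegrino and Seoane-Sep\'ulveda \cite{Campos} proved
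that $\limsup_m(D_m^{\RR})^{1/m}=2$. The upper estimate comes from Visser's
complexification inequality \cite{Visser}, which gives
$D_m^{\RR}\le2^{m-1}D_m^{\CC}$. With \cite{PT} this becomes
\begin{equation}\label{eq:old-upper}
 D_m^{\RR}\le2^mm^{O(1)}.
\end{equation}
The examples of \cite{Campos}, with their parameters optimized, give the
lower bound $2^m\exp(-O(\sqrt{m\log m}))$ along a sequence of degrees. The
exponential rate in each fixed dimension was determined recently in
\cite{Complexified}. Typical polynomials are far from all of these values:
Pellegrino and Teixeira \cite[Theorem~D]{Typical} showed that the ratio of
the two norms for a random real polynomial is of order one in fixed
dimension, and tends to zero when the dimension grows.

This paper treats the extremal side of that picture. In view of
\eqref{eq:old-upper}, one might expect $D_m^{\RR}$ to equal $2^m$ up to a
power of $m$. We prove that this is false and find the correct order of the
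correction (Theorem~\ref{thm:A}). We then do the same in every dimension
(Theorem~\ref{thm:B}). Both upper bounds follow from an estimate for the
monomials that involve a given number of variables (Theorem~\ref{thm:C}).

To state the results, put $q_m:=2m/(m+1)$. For a polynomial
$P(x)=\sum_\alpha a_\alpha x^\alpha$ in $n$ variables write
\[
 |P|_q:=\Bigl(\sum_\alpha|a_\alpha|^q\Bigr)^{1/q},
 \qquad
 \|P\|_{\RR}:=\sup_{x\in[-1,1]^n}|P(x)|.
\]
Let $D_{m,n}^{\RR}$ be the supremum of $|P|_{q_m}/\|P\|_{\RR}$ over the
nonzero real $m$-homogeneous polynomials in $n$ variables, so that
$D_m^{\RR}=\sup_nD_{m,n}^{\RR}$.

\begin{mainthm}\label{thm:A}
There is an absolute constant $C$ such that, for all sufficiently large $m$,
\[
 2^m\exp\bigl(-Cm^{1/3}\bigr)\le D_m^{\RR}
 \le2^m\exp\bigl(-\tfrac17m^{1/3}\bigr).
\]
\end{mainthm}

The loss does not occur for supremum norms: Visser's factor $2^{m-1}$ is
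attained by a homogeneous polynomial whenever $m$ is a power of $2$ (see
Section~\ref{sec:trees}). Since $D_m^{\CC}\ge1$, no estimate for the complex
constants, used through Visser's inequality, can give the upper bound.

\begin{mainthm}[Every dimension]\label{thm:B}
There are absolute constants $c,C>0$ and $m_0$ such that, for all $m\ge m_0$
and all $n\ge1$,
\[
 c\Bigl(\frac m{n^2}+m^{1/3}\Bigr)
 \le\log\frac{2^m}{D_{m,n}^{\RR}}
 \le C\Bigl(\frac m{n^2}+m^{1/3}\Bigr).
\]
\end{mainthm}

The lower bounds are proved for $|P|_2$. Both theorems therefore remain true
when $q_m$ is replaced by any exponent in $[q_m,2]$.

Let $s(\alpha)$ be the number of nonzero entries of $\alpha$, and let
$P^{[s]}$ be the sum of the terms of $P$ with $s(\alpha)=s$.

\begin{mainthm}[Monomials with $s$ variables]\label{thm:C}
There is an absolute constant $m_0$ such that, for $m\ge m_0$, every real
$m$-homogeneous polynomial $P$, in any number of variables, satisfies
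\[
 |P^{[s]}|_{q_m}\le2^m
 \exp\Bigl(-\frac1{12}\Bigl(s+\frac m{s^2}\Bigr)\Bigr)\|P\|_{\RR}
 \qquad(1\le s\le m).
\]
\end{mainthm}

We do not identify the coefficient of $m^{1/3}$ in Theorem~\ref{thm:A}, nor
prove that $m^{-1/3}\log(2^m/D_m^{\RR})$ converges. Our methods also leave
open whether the complex constants are bounded.

\subsection*{Proof architecture}
For $z\in\TT^n$, the number $2^{-m}P(z)$ is the top Fourier coefficient of
$P$ along the ellipse $t\mapsto\re(e^{it}z)$, which lies in the cube. This is
the source of the factor $2^m$, and two losses compete with it. Each variable
in a monomial costs a factor $\sqrt2$, because a cosine has two frequencies.
On the other hand, an ellipse in an $s$-dimensional cube spends half of its
time at distance at least $c/s^2$ from the boundary, where a homogeneous
polynomial is at most $\exp(-cm/s^2)$. The difficulty is to sum this second
gain over all sets of $s$ variables, whose number is unbounded. This is done
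in Proposition~\ref{prop:small-support}. The two losses balance at
$s\asymp m^{1/3}$.

For the lower bound we use the iterated differences of squares from
\cite{Campos}. In degree $d$ they have $d$ inputs. We feed them convex
combinations of only $n\asymp m^{1/3}$ variables, and the result has size
$2^me^{-O(n)}$ near a prescribed point of $\TT^n$. This neighbourhood has
measure $e^{-\Theta(n\log n)}$, which is too small. We remove the logarithm
with a family of bounded real polynomials that locates the point $z$, at a
total cost of $e^{-O(n)}$, and selects the polynomial suited to it. That step
is modelled on phase estimation in quantum computing \cite{Kitaev}, but it
uses only the discrete Fourier transform.

\section{Notation and preliminaries}

We write $[n]:=\{1,\ldots,n\}$. The letter $C$ denotes absolute constants that
may change from line to line. The torus $\TT^n$ carries normalized Haar
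measure, so $|P|_2=\|P\|_{L^2(\TT^n)}$, and $\|P\|_{\CC}$ is the supremum of
$|P|$ on $\TT^n$. For $z,\zeta\in\TT^n$, $\dist(z,\zeta)$ is the largest of
the arc distances between $z_j$ and $\zeta_j$. The average over
$t\in[0,2\pi]$ is denoted by $\E_t$, and $\mu$ is the distribution of
$\cos t$.

The first lemma is classical; its proof is the argument behind Visser's
inequality.

\begin{lemma}\label{lem:top}
Let $G$ be a polynomial of degree at most $m$ in $n$ variables, and let
$P(x)=\sum_{|\alpha|=m}a_\alpha x^\alpha$ be its $m$-homogeneous part. Then:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $2^{-m}|P(z)|\le\exp\E_t\log|G(\re(e^{it}z))|$ for every $z\in\TT^n$.
In particular, $\|P\|_{\CC}\le2^m\|P\|_{\RR}$.
\item $\sum_\alpha2^{s(\alpha)}|a_\alpha|^2\le4^m\int|P|^2\,d\mu^{\otimes n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G(\re(e^{it}z))$ is a trigonometric polynomial of degree at most
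$m$, and its coefficient at $e^{imt}$ is $2^{-m}P(z)$. Jensen's formula gives
(a). If $\beta\in\ZZ^n$ and $|\beta_j|=\alpha_j$ for all $j$, with
$|\alpha|=m$, then the Fourier coefficient of
$P(\cos\theta_1,\ldots,\cos\theta_n)$ at $\beta$ is $2^{-m}a_\alpha$. There
are $2^{s(\alpha)}$ such $\beta$, and Bessel's inequality gives (b).
\end{proof}

\begin{lemma}\label{lem:markov}
If $F$ is a real polynomial of degree at most $m$ and
$v_1,\ldots,v_r\in[-1,1]^n$, then
\[
 \|\partial_{v_1}\cdots\partial_{v_r}F\|_{\RR}\le(4m^2)^r\|F\|_{\RR}.
\]
\end{lemma}

\begin{proof}
For $x,y\in[-1,1]^n$, Markov's inequality \cite[Section~5.1]{BE} on the
segment from $x$ to $y$ gives $|\partial_{y-x}F(x)|\le2m^2\|F\|_{\RR}$. Take
$y=v_r$ and $y=0$, subtract, and iterate.
\end{proof}

We quote four results. They are used only to pass from $\ell_2$ to
$\ell_{q_m}$.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em]
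\item\label{F:BH} \emph{The real multilinear Bohnenblust--Hille inequality}
\cite{BPS}. For every real $k$-linear form $T$ on $(\RR^n)^k$,
\[
 \Bigl(\sum_{\mathbf i\in[n]^k}|T(e_{i_1},\ldots,e_{i_k})|^{q_k}\Bigr)^{1/q_k}
 \le C^k\sup_{v_1,\ldots,v_k\in[-1,1]^n}|T(v_1,\ldots,v_k)|.
\]
\item\label{F:Blei} \emph{Blei's inequality} \cite[Theorem~2.1]{BPS}. For
$1\le k\le m$ and every array $(u_{\mathbf j})_{\mathbf j\in[n]^m}$,
\[
 \|u\|_{q_m}\le\max_{K\subseteq[m],\ |K|=k}
 \Bigl(\sum_{\mathbf j_K}
 \Bigl(\sum_{\mathbf j_{[m]\setminus K}}|u_{\mathbf j}|^2\Bigr)^{q_k/2}
 \Bigr)^{1/q_k}.
\]
\item\label{F:W} \emph{Hypercontractivity.} If $1<p\le2$ and all frequencies
$\beta$ of a trigonometric polynomial $f$ on $\TT^n$ satisfy
$\sum_j|\beta_j|\le m$, then $\|f\|_2\le(p-1)^{-m/2}\|f\|_p$. Indeed, by
Weissler's theorem \cite{Weissler} the Poisson operator of radius
$\sqrt{p-1}$ is a contraction from $L^p(\TT)$ to $L^2(\TT)$, and this
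tensorizes by Minkowski's inequality.
\item\label{F:support} \emph{A support-sensitive inequality}
\cite[Lemma~3.1]{NPT}. Every complex $m$-homogeneous polynomial satisfies
$|P^{[s]}|_{q_s}\le(2em)^s\|P\|_{\CC}$ for $1\le s\le m$.
\end{enumerate}

\section{Coefficient estimates}

Throughout this section $P(x)=\sum_{|\alpha|=m}a_\alpha x^\alpha$ is a real
polynomial in $n$ variables with $\|P\|_{\RR}\le1$.

\subsection{Monomials with few variables}

\begin{proposition}\label{prop:small-support}
For $1\le s\le m$,
\[
 |P^{[s]}|_2\le4m\,2^m\exp\Bigl(-\frac{\pi^2m}{64s^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Put $\tau:=1/(2s)$ and $\rho:=\cos(\pi/(4s))$, so that
$\mu\{|x|>\rho\}=\tau$. Write $\mu=(1-\tau)\nu_0+\tau\nu_1$, where $\nu_0$ and
$\nu_1$ are the normalized restrictions of $\mu$ to $\{|x|\le\rho\}$ and
$\{|x|>\rho\}$. For $J\subseteq[n]$, let $\nu_J$ be the product measure with
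factors $\nu_1$ on $J$ and $\nu_0$ elsewhere.

\smallskip\noindent\textbf{Step 1: a decomposition.}
Let $M_j$ be the operator on polynomials that integrates the variable $x_j$
against $\nu_0$. For $S,J\subseteq[n]$ define
\[
 G_S:=\prod_{j\in S}(I-M_j)\prod_{j\notin S}M_j\,P,
 \qquad
 \Delta_J:=\prod_{j\in J}(I-M_j)P=\sum_{S\supseteq J}G_S.
\]
The $G_S$ are the Hoeffding components of $P$ for $\nu_0^{\otimes n}$
\cite{Hoeffding}. We regard them as polynomials and will also evaluate them
outside the support of that measure.

A monomial $x^\alpha$ contributes to $G_S$ only if $S\subseteq\supp\alpha$,
and its contribution then has degree $\sum_{j\in S}\alpha_j$. Thus $G_S$ is a
polynomial of degree at most $m$ in $(x_j)_{j\in S}$, and its $m$-homogeneous
part is
\[
 P_S(x):=\sum_{\supp\alpha=S}a_\alpha x^\alpha.
\]
Two distinct sets containing $J$ differ at some $j\notin J$. One of the two
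components has $\nu_0$-mean zero in $x_j$, and the other does not depend on
$x_j$. They are therefore orthogonal in $L^2(\nu_J)$, and
\begin{equation}\label{eq:orthogonal}
 \sum_{S\supseteq J}\int G_S^2\,d\nu_J=\int\Delta_J^2\,d\nu_J.
\end{equation}

\smallskip\noindent\textbf{Step 2: the cost of approaching the boundary.}
Put $B_0:=\rho^{2m}$ and $B_r:=(8m^2)^{2r}$ for $r\ge1$. We claim that
\begin{equation}\label{eq:boundary-cost}
 \sum_{|J|=r}\int\Delta_J^2\,d\nu_J\le B_r\qquad(r\ge0).
\end{equation}
For $r=0$ this holds because $|P|\le\rho^m$ on $[-\rho,\rho]^n$, by
homogeneity. Let $r\ge1$. For $x,y\in[-1,1]^n$ consider
\[
 h(u):=\sum_\alpha a_\alpha\prod_{j=1}^n
 \bigl((1-u_j)y_j^{\alpha_j}+u_jx_j^{\alpha_j}\bigr)
 =\sum_{J\subseteq[n]}h_J(x,y)\prod_{j\in J}u_j.
\]
A factor with $\alpha_j=0$ equals $1$, so $h$ has degree at most $m$. For
$u\in[0,1]^n$, the number $h(u)$ is an average of values of $P$ on the cube,
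so $|h(u)|\le1$. Apply Lemma~\ref{lem:markov}, rescaled to $[0,1]^n$, at
$u=0$. For every $\varepsilon\in\{-1,1\}^n$ it gives
\[
 r!\,\Bigl|\sum_{|J|=r}h_J(x,y)\prod_{j\in J}\varepsilon_j\Bigr|
 =|\partial_\varepsilon^rh(0)|\le(8m^2)^r.
\]
Squaring and averaging over $\varepsilon$ yields
$\sum_{|J|=r}h_J(x,y)^2\le B_r$. Now
\[
 h_J(x,y)=\sum_\alpha a_\alpha
 \prod_{j\in J}(x_j^{\alpha_j}-y_j^{\alpha_j})\prod_{j\notin J}y_j^{\alpha_j},
\]
and its $\nu_0$-average over $(y_j)_{j\in J}$ is
$\Delta_J(x_J,y_{[n]\setminus J})$. Integrate over $x$ with respect to
$\nu_1^{\otimes n}$ and over $y$ with respect to $\nu_0^{\otimes n}$. The
Cauchy--Schwarz inequality then gives \eqref{eq:boundary-cost}.

For $x\in[-1,1]^S$ let $r_S(x):=\#\{j\in S:|x_j|>\rho\}$. Expanding
$\mu^{\otimes S}$ and using \eqref{eq:orthogonal} and
\eqref{eq:boundary-cost}, we obtain
\begin{equation}\label{eq:weighted}
 \sum_{|S|=s}\int\frac{G_S^2}{B_{r_S}}\,d\mu^{\otimes S}
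 =\sum_{|S|=s}\sum_{J\subseteq S}
 \frac{\tau^{|J|}(1-\tau)^{s-|J|}}{B_{|J|}}\int G_S^2\,d\nu_J
 \le\sum_{r\ge0}\tau^r\le2.
\end{equation}

\smallskip\noindent\textbf{Step 3: integration along ellipses.}
Fix $S$ with $|S|=s$ and $z\in\TT^S$, and put $x(t):=\re(e^{it}z)$. Each
coordinate of $x(t)$ has distribution $\mu$, so $\E_tr_S(x(t))=s\tau=1/2$. In
particular $r_S(x(t))=0$ for at least half of the values of $t$. Hence
\[
 \E_t\log B_{r_S(x(t))}\le m\log\rho+\log(8m^2).
\]
By Lemma~\ref{lem:top}(a) and the inequality between the geometric and
arithmetic means,
\[
 4^{-m}|P_S(z)|^2\le\exp\E_t\log G_S(x(t))^2
 \le8m^2\rho^m\,\E_t\frac{G_S(x(t))^2}{B_{r_S(x(t))}}.
\]
When $z$ is uniform on $\TT^S$, the point $x(t)$ has distribution
$\mu^{\otimes S}$. Integrating in $z$, summing over $S$ and using
\eqref{eq:weighted}, we get $|P^{[s]}|_2^2\le16m^24^m\rho^m$. Finally,
$\rho\le\exp(-\pi^2/(32s^2))$.
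\end{proof}

\subsection{Monomials with many variables}

The next lemma carries the weight of Lemma~\ref{lem:top}(b) to the exponent
$q_m$. Its proof follows the scheme of \cite{BPS}.

\begin{lemma}\label{lem:large-support}
For $m\ge4$, the numbers $b_\alpha:=2^{s(\alpha)/2}a_\alpha$ satisfy
$\|b\|_{q_m}\le2^m\exp(C\sqrt m\log m)$.
\end{lemma}

\begin{proof}
Let $k:=\lceil\sqrt m\rceil$. For $\mathbf i\in[n]^k$ put
$\beta(\mathbf i):=e_{i_1}+\cdots+e_{i_k}$ and
$P_{\mathbf i}:=\partial_{i_1}\cdots\partial_{i_k}P$. If
$\alpha\ge\beta(\mathbf i)$ coordinatewise, then the coefficient of
$x^{\alpha-\beta(\mathbf i)}$ in $P_{\mathbf i}$ is a positive integer
multiple of $a_\alpha$, and $s(\alpha-\beta(\mathbf i))\ge s(\alpha)-k$. Apply
Lemma~\ref{lem:top}(b) in degree $m-k$, and then \ref{F:W} with $p=q_k$:
\begin{equation}\label{eq:inner}
 \Bigl(\sum_{\alpha\ge\beta(\mathbf i)}b_\alpha^2\Bigr)^{1/2}
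 \le2^m\|P_{\mathbf i}\|_{L^2(\mu^{\otimes n})}
 \le2^me^{m/(k-1)}\|P_{\mathbf i}\|_{L^{q_k}(\mu^{\otimes n})}.
\end{equation}
At each $x\in[-1,1]^n$, \ref{F:BH} and Lemma~\ref{lem:markov} give
\begin{equation}\label{eq:outer}
 \Bigl(\sum_{\mathbf i}|P_{\mathbf i}(x)|^{q_k}\Bigr)^{1/q_k}\le(Cm^2)^k.
\end{equation}
Form an array on $[n]^m$ by placing $b_\alpha$ at the nondecreasing
$m$-tuple that represents $\alpha$, and zero elsewhere. If $k$ of the indices
are fixed at $\mathbf i$, the remaining nonzero entries correspond to
distinct $\alpha\ge\beta(\mathbf i)$. Thus \ref{F:Blei}, \eqref{eq:inner} and
\eqref{eq:outer} give $\|b\|_{q_m}\le2^me^{m/(k-1)}(Cm^2)^k$.
\end{proof}

\section{Proof of Theorem C}

\begin{proof}
Assume $\|P\|_{\RR}=1$ and put $\Lambda:=s+m/s^2$. Note that
$\Lambda\ge m^{1/3}$.

\smallskip\noindent\textbf{Case 1: $s\le m^{2/3}$.}
Lemma~\ref{lem:top}(b) gives $|P^{[s]}|_2\le2^{m-s/2}$. Take the geometric
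mean of this bound and Proposition~\ref{prop:small-support}, with weights
$3/10$ and $7/10$. Both $\frac3{20}\log2$ and $7\pi^2/640$ exceed $1/10$, so
\[
 |P^{[s]}|_2\le4m\,2^me^{-\Lambda/10}.
\]
By \ref{F:support} and Lemma~\ref{lem:top}(a),
$|P^{[s]}|_{q_s}\le2^m(2em)^s$. With $\theta:=s/m\le m^{-1/3}$ we have
$1/q_m=\theta/q_s+(1-\theta)/2$. H\"older's inequality gives
\[
 |P^{[s]}|_{q_m}\le4m\,2^m
 \exp\Bigl(\theta s\log(2em)-\frac{(1-\theta)\Lambda}{10}\Bigr).
\]
The terms $\log(4m)$, $\theta s\log(2em)$ and $\theta\Lambda$ are
$o(\Lambda)$, uniformly in $s$. This proves the assertion.

\smallskip\noindent\textbf{Case 2: $s>m^{2/3}$.}
Lemma~\ref{lem:large-support} gives
$|P^{[s]}|_{q_m}\le2^{m-s/2}\exp(C\sqrt m\log m)$. Here $\Lambda\le2s$ and
$\sqrt m\log m=o(s)$, and the assertion follows.
\end{proof}

\section{Nearly extremal polynomials}

The aim of this section is the following result.

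\begin{proposition}\label{prop:construction}
For every $m\ge1$ there is a real $m$-homogeneous polynomial $P_m$ in at most
$m^{1/3}$ variables such that $\|P_m\|_{\RR}\le1$ and
$|P_m|_2\ge2^m\exp(-Cm^{1/3})$.
\end{proposition}

Call a finite family $(U_\iota)$ of $d$-homogeneous polynomials with complex
coefficients \emph{admissible of degree $d$} if $\sum_\iota|U_\iota|^2\le1$ on
the real cube. By the usual Kahane--Salem--Zygmund argument
\cite[Chapter~6]{Kahane}, it is enough to construct such a family.

\begin{lemma}\label{lem:signs}
Let $(U_\iota)$ be admissible of degree $m\ge2$ in $N$ variables. Then there
is a real $m$-homogeneous polynomial $P$ in $N$ variables with
$\|P\|_{\RR}\le1$ and
$|P|_2^2\ge(CN\log m)^{-1}\sum_\iota|U_\iota|_2^2$.
\end{lemma}

\begin{proof}
Splitting the coefficients into real and imaginary parts, we may assume that
the $U_\iota$ are real. Put $P_\varepsilon:=\sum_\iota\varepsilon_\iota U_\iota$
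with independent random signs. Then
$\E|P_\varepsilon|_2^2=\sum_\iota|U_\iota|_2^2$. By Lemma~\ref{lem:markov},
$\|P_\varepsilon\|_{\RR}$ is at most twice the maximum of $|P_\varepsilon|$ on
the grid of mesh $1/(8m^2)$, which has at most $(17m^2)^N$ points. At each
grid point, $|P_\varepsilon|$ exceeds $u$ with probability at most
$2e^{-u^2/2}$. Hence $\E\|P_\varepsilon\|_{\RR}^2\le CN\log m$. Comparing the
two expectations gives a suitable choice of signs.
\end{proof}

\subsection{Iterated differences of squares}\label{sec:trees}

For $d=2^L$ define $Q_d$ by $Q_1(Y_0):=Y_0$ and
\[
 Q_d(Y_0,\ldots,Y_{d-1}):=
 Q_{d/2}\bigl((Y_b^2-Y_{b+d/2}^2)_{0\le b<d/2}\bigr).
\]
Up to the order of the variables, these are the polynomials used in
\cite{Campos}. Each $Q_d$ is $d$-homogeneous and satisfies
$\|Q_d\|_{\RR}\le1$. For $d\ge2$ it is even in each variable. At the point
$Y_b=e^{i\pi b/d}$ it takes the value $2^{d-1}$. We need to know how this
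value changes when the point is perturbed.

For a complex vector $E=(E_0,\ldots,E_{d-1})$ put
$V(E):=\sum_{b=0}^{d-2}|E_{b+1}-E_b|$. For even $d$ define vectors of half the
length by
\[
 (\cF E)_b:=E_b+E_{b+d/2},\qquad(\cD E)_b:=E_b-E_{b+d/2}.
\]
Neither $\cF$ nor $\cD$ increases $V$ or the $\ell_1$-norm, and
$\|\cD E\|_\infty\le V(E)$. Consequently, for $d=2^L$, the nonnegative
quadratic form
\[
 \cE(E):=\sum_{\ell=0}^{L-1}\|\cD\cF^\ell E\|_2^2
\]
satisfies
\begin{equation}\label{eq:energy}
 \cE(E)\le L\,V(E)\,\|E\|_1.
\end{equation}

\begin{lemma}\label{lem:tree}
Let $d=2^L$ and $Y_b=\exp(i\pi b/d+E_b)$ for $0\le b<d$. If
$L\,V(E)\le1/8$, then
\[
 Q_d(Y)=2^{d-1}\exp\Bigl(\sum_bE_b+R\Bigr)
 \qquad\text{with}\qquad|R|\le2\cE(E).
\]
\end{lemma}

\begin{proof}
The case $L=0$ is trivial. Let $L\ge1$ and $V:=V(E)\le1/8$. On the disc
$|u|\le2V$, the function $\psi(u):=\log\cosh u$ satisfies
$|\psi'(u)|\le\tan|u|\le2|u|$. Thus $|\psi(u)|\le|u|^2$, and $\psi$ is
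$4V$-Lipschitz there. Define
\[
 E^{(0)}:=E,\qquad E^{(\ell+1)}:=\cF E^{(\ell)}+\psi(\cD E^{(\ell)}),
\]
with $\psi$ applied to each coordinate. If $V(E^{(\ell)})\le2V$, then
$E^{(\ell+1)}$ is well defined and
$V(E^{(\ell+1)})\le(1+4V)V(E^{(\ell)})$. Since $(1+4V)^L\le e^{1/2}<2$,
induction gives $V(E^{(\ell)})\le2V$ for all $\ell\le L$.

With $b':=b+d/2$ we have
\[
 Y_b^2-Y_{b'}^2=e^{2\pi ib/d}\bigl(e^{2E_b}+e^{2E_{b'}}\bigr)
 =2\exp\Bigl(\frac{i\pi b}{d/2}+E_b^{(1)}\Bigr).
\]
Repeating this $L$ times and using homogeneity gives
$Q_d(Y)=2^{d-1}\exp(E_0^{(L)})$.

Put $R^{(\ell)}:=E^{(\ell)}-\cF^\ell E$. Then $R^{(0)}=0$ and
$R^{(\ell+1)}=\cF R^{(\ell)}+\psi(\cD\cF^\ell E+\cD R^{(\ell)})$. The entries
of $\cD\cF^\ell E$ also lie in the disc $|u|\le2V$, so
\[
 \|R^{(\ell+1)}\|_1\le(1+4V)\|R^{(\ell)}\|_1+\|\cD\cF^\ell E\|_2^2.
\]
Therefore $|R_0^{(L)}|\le2\cE(E)$. Since $(\cF^LE)_0=\sum_bE_b$, the lemma
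follows.
\end{proof}

We produce the inputs of $Q_d$ from few variables by linear interpolation. A
\emph{$\gamma$-grid} is a sequence $\omega_1<\cdots<\omega_n$ with
$\omega_1\le0$, $\omega_n\ge\pi$ and gaps at most $\gamma$. Let $h_j$ be the
piecewise linear function that equals $1$ at $\omega_j$ and $0$ at the other
nodes, and set
\[
 \ell_\phi^\omega(x):=\sum_{j=1}^nh_j(\phi)x_j\qquad(0\le\phi\le\pi).
\]
This is a convex combination of the $x_j$, so $\|\ell_\phi^\omega\|_{\RR}\le1$.
Below, $\TV$ denotes total variation on $[0,\pi]$. Note that $\TV(h_j)\le2$.

\begin{lemma}\label{lem:interpolation}
Let $\omega$ be a $\gamma$-grid with $n$ nodes and $\gamma\le1/10$. Let
$z_j=e^{i(\omega_j+\xi_j)}$ with $\xi_j\in[-\gamma,\gamma]$. Then
\[
 \ell_\phi^\omega(z)=\exp\Bigl(i\phi+i\sum_j\xi_jh_j(\phi)+f(\phi)\Bigr),
 \qquad\sup|f|\le C\gamma^2,\qquad\TV(f)\le Cn\gamma^2.
\]
\end{lemma}

\begin{proof}
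Let $\phi=(1-\lambda)\omega_j+\lambda\omega_{j+1}$ with $0\le\lambda\le1$, and
put $u:=\omega_{j+1}+\xi_{j+1}-\omega_j-\xi_j$. Then $|u|\le3\gamma$, and the
identity holds with
\[
 f(\phi)=\log\bigl((1-\lambda)e^{-i\lambda u}+\lambda e^{i(1-\lambda)u}\bigr).
\]
This is a smooth function of $(\lambda,u)\in[0,1]\times[-3/10,3/10]$. It
vanishes for $\lambda\in\{0,1\}$, and it vanishes to second order at $u=0$.
Hence both the function and its derivative in $\lambda$ are bounded by $Cu^2$.
\end{proof}

\subsection{Locating a point of the torus}

From now on $n$ is sufficiently large and $k:=\lfloor n/\log n\rfloor$.
Besides $x_1,\ldots,x_n$ we use $k$ reference variables $y_1,\ldots,y_k$. They
are few enough that we can afford to prescribe their arguments. Let
$\ell_\phi(y)$ be the forms associated with the equally spaced grid
$\pi(j-1)/(k-1)$, $j\in[k]$. Let $\Omega$ be the set of $w\in\TT^k$ whose
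$j$th argument is within $k^{-2}$ of the $j$th node for every $j$. Its measure
is
\begin{equation}\label{eq:Omega}
 |\Omega|=(\pi k^2)^{-k}\ge e^{-Cn}.
\end{equation}
By Lemma~\ref{lem:interpolation}, for $w\in\Omega$,
\begin{equation}\label{eq:reference}
 \ell_\phi(w)=\exp(i\phi+f_w(\phi)),\qquad
 \sup|f_w|\le Ck^{-2},\qquad\TV(f_w)\le Ck^{-1}.
\end{equation}

The next lemma halves the uncertainty in the arguments of many variables at
once. Its cost, the factor $1/16$, is shared among all of them.

\begin{lemma}\label{lem:refine}
There is an absolute constant $\delta_0\in(0,1)$ such that the following
holds for all sufficiently large $n$. Let $n^{-21/20}\le\delta\le\delta_0$,
and let $d$ be the power of $2$ in $[\delta^{-9/5},2\delta^{-9/5})$. Let
$1\le g\le\delta^{-1/20}$ be an integer and let $\zeta\in\TT^g$. Then there is
an admissible family $(R_\eta)$ of degree $d$ in the variables
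$x_1,\ldots,x_g,y_1,\ldots,y_k$, indexed by finitely many $\eta\in\TT^g$, such
that
\[
 \sum_{\dist(\eta,z)\le\delta/2}|R_\eta(z,w)|^2\ge\frac{4^d}{16}
\]
whenever $z\in\TT^g$, $\dist(z,\zeta)\le\delta$ and $w\in\Omega$.
\end{lemma}

\begin{proof}
The constants $C$ in this proof do not depend on $\delta_0$. Put
$A:=\lceil\delta^{-11/10}\rceil$ and write $\zeta_j=e^{i\varphi_j}$. For small
$\delta_0$ we have $(2g+1)A\le d$.

\smallskip\noindent\textbf{Step 1: bounded polynomials that imitate monomials.}
Choose blocks $I_1,\ldots,I_g$ of $A$ consecutive integers, pairwise disjoint
modulo $d$, such that
\begin{equation}\label{eq:blocks}
 \Bigl|\frac{\pi b}d-\varphi_j\Bigr|\le\frac{2\pi gA}d\le C\delta^{13/20}
 \qquad(b\in I_j).
\end{equation}
To choose $I_j$, consider the $2g$ consecutive blocks of length $A$ that start
at $\lceil d\varphi_j/\pi\rceil$. Each earlier block meets at most two of them
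modulo $d$, so one of them is available.

For $\mathbf a\in\{0,\ldots,A-1\}^g$, let $I_j(\mathbf a)$ consist of the
first $a_j$ elements of $I_j$. Define $F_{\mathbf a}(x,y):=Q_d(Y)$, where
\[
 Y_b:=\begin{cases}
 x_j,&\text{if }b\equiv b'\ (\mathrm{mod}\ d)\text{ for some }b'\in I_j(\mathbf a),\\
 \ell_{\pi b/d}(y),&\text{if there is no such }j.
 \end{cases}
\]
Then $F_{\mathbf a}$ is $d$-homogeneous and $\|F_{\mathbf a}\|_{\RR}\le1$.

Let $z$ and $w$ be as in the statement, and write $z_j=e^{i\theta_j}$ with
$|\theta_j-\varphi_j|\le\delta$. At the point $(z,w)$ we have
$Y_b=\pm\exp(i\pi b/d+E_b)$, where $E_b=i(\theta_j-\pi b'/d)$ in the first
case and $E_b=f_w(\pi b/d)$ in the second. The signs do not affect $Q_d$.

The indices of the first kind form at most $2g$ intervals. On each of them
$E_b$ is affine in $b$, and $|E_b|\le C\delta^{13/20}$ by \eqref{eq:blocks}.
Since $\delta\ge n^{-21/20}$, we also have $k^{-1}\le\delta^{13/20}$ and
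\begin{equation}\label{eq:reference-error}
 dk^{-2}\le2n^{189/100}k^{-2}=o(1)\qquad(n\to\infty).
\end{equation}
With \eqref{eq:reference}, this gives
\[
 V(E)\le Cg\delta^{13/20}\le C\delta^{3/5},
 \qquad
 \|E\|_1\le CgA\delta^{13/20}+Cdk^{-2}\le C\delta^{-1/2}.
\]
As $\log_2d\le C\log(1/\delta)$, Lemma~\ref{lem:tree} applies when $\delta_0$
is small. By \eqref{eq:energy}, its error term is at most
$C\delta^{1/10}\log(1/\delta)$. The indices of the second kind contribute
$o(1)$ to $\sum_bE_b$, by \eqref{eq:reference} and
\eqref{eq:reference-error}. Hence, for small $\delta_0$ and large $n$,
\begin{equation}\label{eq:imitate}
 F_{\mathbf a}(z,w)=2^{d-1}c_{\mathbf a}z^{\mathbf a}
 \bigl(1+\epsilon_{\mathbf a}(z,w)\bigr),
 \qquad|\epsilon_{\mathbf a}(z,w)|\le\tfrac1{10}.
\end{equation}
Here $c_{\mathbf a}:=\prod_j\prod_{b'\in I_j(\mathbf a)}e^{-i\pi b'/d}$ is
unimodular and does not depend on $(z,w)$.

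\smallskip\noindent\textbf{Step 2: the Fourier transform.}
For each $\eta\in\TT^g$ whose coordinates are $A$th roots of unity, put
\[
 R_\eta:=A^{-g}\sum_{\mathbf a}\overline{c_{\mathbf a}}\,
 \overline{\eta}^{\,\mathbf a}F_{\mathbf a}.
\]
By Parseval's identity,
$\sum_\eta|R_\eta|^2=A^{-g}\sum_{\mathbf a}|F_{\mathbf a}|^2$, so the family
is admissible. By \eqref{eq:imitate} and Parseval's identity again,
\[
 2^{1-d}R_\eta(z,w)=\prod_{j=1}^gK(z_j\overline{\eta_j})+r_\eta,
 \qquad K(u):=\frac1A\sum_{a=0}^{A-1}u^a,
 \qquad\|r\|_2\le\tfrac1{10}.
\]
For each $j$, the numbers $|K(z_j\overline{\eta_j})|^2$ form a probability
distribution on the $A$th roots of unity. We have $|K(e^{it})|\le\pi/(A|t|)$
for $0<|t|\le\pi$. The roots at distance more than $\delta/2$ from $z_j$
therefore have total mass at most
\[
 2\sum_{p\ge0}\frac{\pi^2}{(A\delta/2+2\pi p)^2}
 \le\frac C{A\delta}\le C\delta^{1/10}.
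\]
So the product distribution gives mass at most
$Cg\delta^{1/10}\le C\delta^{1/20}\le1/4$ to the set where
$\dist(\eta,z)>\delta/2$. On the complement, the $\ell_2$-norm of
$2^{1-d}R_\eta(z,w)$ is at least $\sqrt3/2-1/10>1/2$.
\end{proof}

Fix $\delta_0$ as in the lemma. Let $\delta_*$ be the first term of the
sequence $\delta_0,\delta_0/2,\delta_0/4,\ldots$ that is at most $n^{-21/20}$.

\begin{lemma}\label{lem:locate}
There are an admissible family $(S_\iota)$ of degree $d_*\le Cn^{289/100}$ in
the variables $(x,y)\in\RR^{n+k}$, and labels $\zeta_\iota\in\TT^n$, such that
\[
 \sum_{\dist(\zeta_\iota,z)\le\delta_*}|S_\iota(z,w)|^2\ge4^{d_*}e^{-Cn}
 \qquad(z\in\TT^n,\ w\in\Omega).
\]
\end{lemma}

\begin{proof}
Say that a labelled admissible family of degree $d'$ has \emph{precision
$\delta$ and mass $\kappa$} if
\[
 \sum_{\dist(\zeta_\iota,z)\le\delta}|S_\iota(z,w)|^2\ge4^{d'}\kappa
 \qquad(z\in\TT^n,\ w\in\Omega).
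\]
Take a $\delta_0$-net of $\TT^n$ with $M\le C^n$ points, and attach the
constant polynomial $M^{-1/2}$ to each of them. This family has degree $0$,
precision $\delta_0$ and mass $1/M$.

Suppose that $(S_\iota)$ has precision $\delta\in(n^{-21/20},\delta_0]$ and
mass $\kappa$. Put $g:=\lfloor\delta^{-1/20}\rfloor\le n$, and split $[n]$
into $p:=\lceil n/g\rceil\le4n\delta^{1/20}$ groups of size at most $g$. For
each $\iota$ and each $l\in[p]$, let $(R_\eta^{\iota,l})_\eta$ be the family
given by Lemma~\ref{lem:refine} for the variables of the $l$th group and the
corresponding coordinates of $\zeta_\iota$. All these families have the same
degree $d$. Form the products
\[
 S_\iota\,R_{\eta^1}^{\iota,1}\cdots R_{\eta^p}^{\iota,p},
 \qquad\text{with label }(\eta^1,\ldots,\eta^p)\in\TT^n.
\]
Summing first over the $\eta^l$ shows that the new family is admissible. For a
given $z$, keep only the $\iota$ with $\dist(\zeta_\iota,z)\le\delta$ and
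apply Lemma~\ref{lem:refine} to each group. This shows that the new family has
precision $\delta/2$ and mass $16^{-p}\kappa$. The degree has increased by
$pd\le2n\delta^{-9/5}$.

Perform this step for $\delta=\delta_0,\delta_0/2,\ldots,2\delta_*$. Over these
values, the geometric series satisfy $\sum\delta^{1/20}\le C$ and
$\sum\delta^{-9/5}\le Cn^{189/100}$. The final mass is thus at least
$e^{-Cn}$, and the final degree is at most $Cn^{289/100}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:construction}}

\begin{proof}
For bounded $m$ take $P_m=x_1^m$. Let $m$ be large and put
$n:=\lfloor m^{1/3}/2\rfloor$. Then $n+k\le m^{1/3}$, $m/n^2\le Cn$ and
$m':=m-d_*\ge1$.

\smallskip\noindent\textbf{Step 1: cells.}
Let $\Gamma$ be the set of $\omega\in(2\delta_*\ZZ)^n$ such that
$|\omega_j-4(j-2)/n|\le1/n$ for all $j$. Each $\omega\in\Gamma$ is a
$(6/n)$-grid, and $|\Gamma|\ge(2n\delta_*)^{-n}$. For $\omega\in\Gamma$ and a
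permutation $\sigma$ of $[n]$, define the cell
\[
 Z:=\bigl\{z\in\TT^n:\ z_{\sigma(j)}=e^{i(\omega_j+\xi_j)}
 \text{ with }|\xi_j|<\delta_*\text{ for all }j\bigr\}.
\]
All the nodes lie in $(-1,5)$, so different pairs $(\omega,\sigma)$ give
disjoint cells. Their total measure is
\begin{equation}\label{eq:cells}
 \sum_Z|Z|=n!\,|\Gamma|\Bigl(\frac{\delta_*}\pi\Bigr)^n
 \ge\frac{n!}{(2\pi n)^n}\ge(2\pi e)^{-n}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a polynomial for each cell.}
Write $m'=\sum_{d\in\mathcal B}d$, where $\mathcal B$ is a set of distinct
powers of $2$. For the cell $Z$ given by $(\omega,\sigma)$, put
\[
 H_Z(x):=\prod_{d\in\mathcal B}
 Q_d\Bigl(\bigl(\ell_{\pi b/d}^\omega(x_{\sigma(1)},\ldots,x_{\sigma(n)})
 \bigr)_{0\le b<d}\Bigr).
\]
This polynomial is $m'$-homogeneous and $\|H_Z\|_{\RR}\le1$. We claim that
\begin{equation}\label{eq:cell-bound}
 \int_Z|H_Z(z)|^2\,dz\ge4^{m'}e^{-Cn}|Z|.
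\end{equation}

Fix $d=2^L\in\mathcal B$, so that $L\le C\log n$. For a function $h$ on
$[0,\pi]$ write $h^{(d)}:=(h(\pi b/d))_{0\le b<d}$. By
Lemma~\ref{lem:interpolation}, at a point $z\in Z$ the inputs of $Q_d$ are
$\exp(i\pi b/d+E_b)$, where
\[
 E=i\sum_j\xi_jh_j^{(d)}+f^{(d)},\qquad
 \|f^{(d)}\|_1\le\frac{Cd}{n^2},\qquad V(f^{(d)})\le\frac Cn.
\]
Thus $V(E)\le2n\delta_*+C/n\le Cn^{-1/20}$, and Lemma~\ref{lem:tree} applies.
We have $\re\sum_bE_b\ge-Cd/n^2$, and \eqref{eq:energy} gives
$\cE(f^{(d)})\le Cd/n^2$. Put $X_d:=\cE(\sum_j\xi_jh_j^{(d)})$. Since $\cE$ is
a nonnegative quadratic form, $\cE(E)\le2X_d+2\cE(f^{(d)})$. Multiplying over
$d\in\mathcal B$, we get
\begin{equation}\label{eq:HZ}
 |H_Z(z)|\ge2^{m'-|\mathcal B|}
 \exp\Bigl(-\frac{Cm}{n^2}-4\sum_{d\in\mathcal B}X_d\Bigr).
\end{equation}
When $z$ is uniform in $Z$, the $\xi_j$ are independent and centred. Using
\eqref{eq:energy}, $V(h_j^{(d)})\le2$ and $\sum_j\|h_j^{(d)}\|_1=d$, we find
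\[
 \E X_d=\sum_j\E\xi_j^2\,\cE(h_j^{(d)})\le2L\delta_*^2d\le\frac d{n^2}.
\]
Hence $\sum_dX_d\le2m/n^2$ on at least half of $Z$. As
$|\mathcal B|\le C\log n$ and $m/n^2\le Cn$, \eqref{eq:HZ} proves
\eqref{eq:cell-bound}.

\smallskip\noindent\textbf{Step 3: joining the cells.}
Let $(S_\iota)$ be the family of Lemma~\ref{lem:locate}. Write $\iota\sim Z$
if $\zeta_\iota$ is within distance $2\delta_*$ of the centre of $Z$. The
cells related to a given $\iota$ are disjoint balls of radius $\delta_*$
inside a ball of radius $3\delta_*$, so there are at most $3^n$ of them.
Therefore
\[
 U_{\iota,Z}:=3^{-n/2}S_\iota H_Z\qquad(\iota\sim Z)
\]
is an admissible family of degree $m$. If $z\in Z$ and
$\dist(\zeta_\iota,z)\le\delta_*$, then $\iota\sim Z$. By
Lemma~\ref{lem:locate}, \eqref{eq:cell-bound}, \eqref{eq:cells} and
\eqref{eq:Omega},
\[
 \sum_{\iota\sim Z}|U_{\iota,Z}|_2^2
 \ge3^{-n}\sum_Z\int_{Z\times\Omega}|H_Z(z)|^2
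 \sum_{\iota:\,\iota\sim Z}|S_\iota(z,w)|^2\,dz\,dw
 \ge4^me^{-Cn}.
\]
Lemma~\ref{lem:signs} now gives the polynomial $P_m$.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Upper bounds]
Let $P$ be a real $m$-homogeneous polynomial in $n$ variables. It is the sum
of the $P^{[s]}$ with $1\le s\le\min\{m,n\}$. Theorem~\ref{thm:C} therefore
gives
\[
 D_{m,n}^{\RR}\le m\,2^m
 \exp\Bigl(-\frac1{12}\min_{1\le s\le n}\Bigl(s+\frac m{s^2}\Bigr)\Bigr).
\]
The minimum is at least $3\cdot2^{-2/3}m^{1/3}$, and $2^{-2/3}/4>1/7$. This
proves the upper bound in Theorem~\ref{thm:A}. The minimum is also at least
$m/n^2$, hence at least $\frac12(m/n^2+m^{1/3})$. This proves the first
inequality in Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Lower bounds]
Since $|P|_{q_m}\ge|P|_2$, Proposition~\ref{prop:construction} proves the
lower bound in Theorem~\ref{thm:A}. It also proves the second inequality in
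Theorem~\ref{thm:B} when $n\ge m^{1/3}$. For $n=1$ that inequality holds
because $D_{m,1}^{\RR}=1$.

Let $2\le n<m^{1/3}$. Put $p:=\lfloor n/2\rfloor^3$ and write $m=lp+r$ with
$l\ge1$ and $0\le r<p$. Set $P_0:=1$. Each of $P_p$ and $P_r$ uses at most
$n/2$ variables, so we may place them on disjoint sets of variables and form
$P:=P_p^{\,l}P_r$. Then $\|P\|_{\RR}\le1$. H\"older's inequality on the torus
gives
\[
 |P|_2=|P_p^{\,l}|_2\,|P_r|_2\ge|P_p|_2^l\,|P_r|_2
 \ge2^m\exp\bigl(-C(l+1)p^{1/3}\bigr).
\]
Finally, $(l+1)p^{1/3}\le2m/p^{2/3}\le18m/n^2$.
\end{proof}

\section{A consequence for extremal polynomials}

Theorem~\ref{thm:C} shows where the coefficients of a nearly extremal
polynomial must lie, however many variables it has.

\begin{corollary}
Let $K\ge1$ and $\kappa:=12(K+2)$, and let $m$ be sufficiently large. Suppose
that the real $m$-homogeneous polynomial $P$ satisfies
$|P|_{q_m}\ge2^m\exp(-Km^{1/3})\|P\|_{\RR}$. Let $P^*$ be the sum of its terms
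with
\[
 \kappa^{-1/2}m^{1/3}\le s(\alpha)\le\kappa m^{1/3}.
\]
Then $|P-P^*|_{q_m}\le\exp(-m^{1/3})\,|P|_{q_m}$.
\end{corollary}

\begin{proof}
Outside the stated range, $s+m/s^2\ge\kappa m^{1/3}$. By Theorem~\ref{thm:C},
\[
 |P-P^*|_{q_m}\le m\,2^m\exp\bigl(-(K+2)m^{1/3}\bigr)\|P\|_{\RR}
 \le m\exp(-2m^{1/3})\,|P|_{q_m}.\qedhere
\]
\end{proof}

By Theorem~\ref{thm:A}, the hypothesis holds with an absolute $K$ for every
polynomial with $|P|_{q_m}\ge\frac12D_m^{\RR}\|P\|_{\RR}$.

\end{document}
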